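# When is a norm limit of complex symmetric operators complex symmetric?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia and Poore proved that a compact norm limit of complex symmetric operators is complex symmetric. Guo, Ji and Zhu extended this to essentially normal operators. We determine exactly the classes modulo the compact operators in which the conclusion holds, and also the approximate unitary equivalence classes in which it holds. In particular, "$T$ is compact" can be replaced by "$p(T)$ is compact" if and only if $\deg p\le 2$. We also prove a version at positive distance, and construct a trace-class operator with no nearest complex symmetric operator.

## 1. Known results and new results

Let $H$ be a separable infinite-dimensional complex Hilbert space, $\mathcal K$ the ideal of compact operators, and $\dot T$ the image of $T\in B(H)$ in the Calkin algebra. An operator $T$ is *complex symmetric* if $T=CT^*C$ for a conjugation $C$, that is, a conjugate-linear isometric involution. Let $CSO$ be the set of these operators and $\overline{CSO}$ its norm closure. We write $\cong$ for unitary equivalence and $\cong_a$ for approximate unitary equivalence. The algebras $C^*(t)$ and their representations are unital.

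The set $CSO$ is not closed [ZLJ, GP2]. The best previous results I know on the question in the title are the following.

* **Garcia–Poore** [GP1, Theorem 4]: every compact operator in $\overline{CSO}$ is in $CSO$.
* **Guo–Ji–Zhu** [GJZ, Theorem 7.3]: every essentially normal operator in $\overline{CSO}$ is in $CSO$.
* **Zhu** [Z]: $T\in\overline{CSO}$ if and only if $T$ is approximately unitarily equivalent to some complex symmetric operator.

The first two are sufficient conditions. The third describes the closure but does not say which of its members are complex symmetric. We give necessary and sufficient conditions.

**Definition.** An element $t$ of a unital C\*-algebra is *totally symmetric* if $\rho(t)$ is complex symmetric for every irreducible representation $\rho$ of $C^*(t)$.

**Theorem A.** Let $T\in\overline{CSO}$ and $\mathcal X_T=\overline{CSO}\cap(T+\mathcal K)$. Then
$$\mathcal X_T\subseteq CSO\iff \dot T\text{ is totally symmetric.}$$
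If the condition fails, then $\mathcal X_T\setminus CSO$ is dense and meager in $\mathcal X_T$.

The Garcia–Poore theorem is the case $\dot T=0$. The Guo–Ji–Zhu theorem is the case in which all irreducible representations of $C^*(\dot T)$ are one-dimensional. By Theorem A, no weaker hypothesis on $\dot T$ than total symmetry suffices.

One can go further by using $C^*(T)$ itself. A nonzero projection $p$ in a C\*-algebra $A$ is *minimal* if $pAp=\mathbb Cp$.

**Theorem B.** Let $T\in\overline{CSO}$, and let $S$ be the closed ideal of $C^*(T)$ generated by its minimal projections. Every operator approximately unitarily equivalent to $T$ is complex symmetric if and only if the image of $T$ in $C^*(T)/S$ is totally symmetric. (The condition is vacuous if the quotient is zero.)

Both theorems rest on an intrinsic description of total symmetry. For a word $w$ in two letters, let $\tilde w$ be the reversed word.

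**Theorem C.** The following are equivalent.

1. $t$ is totally symmetric.
2. For every nonzero quotient $B$ of $C^*(t)$, with $b$ the image of $t$, there is a nonzero positive $x\in B$ such that $x\,w(b,b^*)\,x=x\,\tilde w(b,b^*)\,x$ for all words $w$.
3. $\sigma(t)$ is complex symmetric for every representation $\sigma$ of $C^*(t)$.

These conditions imply that $C^*(t)$ is of type I.

Here are some concrete consequences outside the essentially normal class.

**Corollary.**

1. Let $p$ be a nonconstant polynomial. The statement "every $T\in\overline{CSO}$ with $p(T)$ compact is complex symmetric" holds if and only if $\deg p\le2$.
2. If $T\in\overline{CSO}$ and all irreducible representations of $C^*(\dot T)$ have dimension at most $2$, then $T\in CSO$. This covers compact perturbations of block Toeplitz operators with continuous $2\times2$ symbols. The bound $2$ cannot be replaced by $3$.
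3. Let $R$ be irreducible, essentially normal and complex symmetric, for example the Volterra operator. Every compact perturbation of $R\otimes I_H$ that lies in $\overline{CSO}$ is complex symmetric.

The last theorem concerns operators at positive distance from $CSO$.

**Theorem D.**

1. For every $T\in B(H)$ there is a representation $\sigma$ of $C^*(\dot T)$ on a separable, possibly zero, space such that $T\oplus\sigma(\dot T)\cong_a T$ has a nearest complex symmetric operator. If $T$ is compact, then $T\oplus 0_H$ has one.
2. There is a trace-class operator with no nearest complex symmetric operator.

At distance zero, part 1 gives Zhu's theorem. Part 2 shows that the extra summand cannot be omitted at positive distance, even for compact operators.

## 2. Preliminaries and proof of Theorem D(1)

We use Voiculescu's theorem in the following form [V; D, §II.5].

* **(V1)** If $\sigma$ is a representation of $C^*(\dot T)$ on a separable space, then $T\cong_a T\oplus\sigma(\dot T)$.
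* **(V2)** If $T\cong_a T'$, there are unitaries $U$ for which $UT'U^*-T$ is compact and of arbitrarily small norm.

The use of anti-automorphisms in this problem comes from [GJZ]. Treating the operators $\rho(\dot T)$ as an operator-valued essential spectrum goes back to Hadwin [H].

### Transposes

For an operator $X$, put $X^{\mathsf t}=CX^*C$. Up to unitary equivalence this does not depend on the conjugation $C$. It is complex symmetric exactly when $X$ is. The operator $X\oplus X^{\mathsf t}$ is always complex symmetric, using $(\xi,\eta)\mapsto(C\eta,C\xi)$. Direct sums of complex symmetric operators are complex symmetric.

Suppose $\tau$ is a linear \*-anti-automorphism of $C^*(t)$ fixing $t$. Given a representation $\rho$ and a conjugation $C$ on its space, define the representation
$$\rho^{\mathsf t}(a)=C\rho(\tau(a))^*C.$$
Then $\rho^{\mathsf t}(t)=\rho(t)^{\mathsf t}$. If $\omega_\xi$ denotes the vector state of $\xi$ in $\rho$, then
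$$\langle\rho^{\mathsf t}(a)C\xi,C\xi\rangle=\omega_\xi(\tau(a)).\tag{1}$$

### Distance

Put $\delta(X)=\inf_C\|X-CX^*C\|$. If $X_1=CX_1^*C$, then
$$\|X-CX^*C\|\le2\|X-X_1\|,$$
with equality for $X_1=\frac12(X+CX^*C)$. Hence $\operatorname{dist}(X,CSO)=\delta(X)/2$, and a nearest complex symmetric operator exists exactly when the infimum defining $\delta(X)$ is attained. The function $\delta$ is continuous and unitarily invariant, so it is invariant under $\cong_a$.

**Proof of Theorem D(1).** Choose conjugations $C_n$ with $\|T-C_nT^*C_n\|\to\delta(T)$. Let $H^{\mathcal U}$ be the ultrapower of $H$ along a free ultrafilter $\mathcal U$ on $\mathbb N$. It carries the diagonal representation $a\mapsto a^{\mathcal U}$ of $B(H)$ and the conjugation $C=(C_n)$.

The constant sequences form a reducing copy of $H$. Its orthogonal complement consists of the classes of sequences tending weakly to $0$ along $\mathcal U$. Compact operators therefore vanish on this complement.

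Let $F$ be the smallest closed subspace containing $H$ and invariant under $T^{\mathcal U}$, $(T^*)^{\mathcal U}$ and $C$. It is separable, and
$$T':=T^{\mathcal U}|_F=T\oplus\sigma(\dot T)$$
for a representation $\sigma$ of $C^*(\dot T)$. By (V1), $T'\cong_a T$. On $F$ we thus have
$$\|T'-CT'^*C\|\le\delta(T)=\delta(T'),$$
so the infimum is attained.

If $T$ is compact, then $\sigma(\dot T)=0$. Adding further zero summands, with any conjugation on them, preserves this inequality. ∎

The next lemma also follows from Zhu's theorem.

**Lemma 1.** Let $T\in\overline{CSO}$, $A=C^*(T)$, $J=A\cap\mathcal K$ and $H_0=\overline{JH}$. There is an involutive \*-anti-automorphism $\tau$ of $A$ with $\tau(T)=T$ and $\tau(J)=J$. Moreover, $T|_{H_0}$ is complex symmetric.

*Proof.* In the preceding proof we now have $T'=CT'^*C$. The representation $\pi(a)=a\oplus\sigma(\dot a)$ is faithful, and $\pi(a)$ is compact exactly when $a\in J$. The map $X\mapsto CX^*C$ preserves $\pi(A)$ and compactness, which gives $\tau$. Since $C\pi(J)C=\pi(J)$, the conjugation $C$ preserves $\overline{\pi(J)F}=H_0$. ∎

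**Lemma 2.** Let $R$ be irreducible, and suppose that $X$ has no direct summand unitarily equivalent to $R^{\mathsf t}$. If $X\oplus R$ is complex symmetric, then so is $R$.

*Proof.* Let $Y=X\oplus R$ act on $N\oplus M$, with $Y=CY^*C$. Then $CM$ reduces $Y$, and $Y|_{CM}\cong R^{\mathsf t}$ is irreducible.

The orthogonal projection $Q:CM\to N$ intertwines $Y|_{CM}$ with $X$, and also intertwines their adjoints. Thus $Q^*Q$ is scalar. If $Q\ne0$, its range gives a summand of $X$ equivalent to $R^{\mathsf t}$. Hence $Q=0$ and $CM\subseteq M$, so $C$ restricts to a conjugation for $R$. ∎

## 3. Proof of Theorem C

Let $B$ be a nonzero separable unital C\*-algebra. Its pure state space $P(B)$ is Polish in the weak\* topology. We use Kadison's transitivity theorem and two standard facts [P, §§2.7, 3.13, 4.3].

* **(P1)** Any two vector states of an irreducible representation are conjugate by a unitary of $B$.
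* **(P2)** Two pure states are at norm distance $2$ if they come from orthogonal vectors in one irreducible representation, or from inequivalent irreducible representations.

**Lemma 3.** Let $G_0\subseteq P(B)$. Let $F\subseteq P(B)$ be relatively weak\* closed and contain every pure state within norm distance $1/2$ of a member of $G_0$. Let $G$ be the set of unitary conjugates of members of $G_0$.

If $G$ is not meager in $P(B)$, there is a nonzero positive $g\in B$ such that $\omega_\xi\in F$ for every irreducible representation $\rho$ and every unit vector $\xi\in\operatorname{ran}\rho(g)$.

*Proof.* Let $(u_j)$ be norm dense in the unitary group of $B$. The closed sets $\{\phi:\phi\circ\operatorname{Ad}u_j\in F\}$ cover $G$. Each is the image of $F$ under a homeomorphism of $P(B)$. Hence $F$ has an interior point $\phi_0$.

Choose a weak\* open neighborhood $U$ of $\phi_0$ in the state space with $U\cap P(B)\subseteq F$. Since $\phi_0$ is extreme, Milman's theorem shows that it is not in the closed convex hull of the states outside $U$. By Hahn–Banach there is $h=h^*\in B$ with $\phi_0(h)>0$ and $\phi(h)\le0$ for all states $\phi\notin U$.

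Put $g=h_+$, which is nonzero. If $\xi=\rho(g)\eta$ is a unit vector, then $\omega_\xi(h)=\langle\rho(g)^3\eta,\eta\rangle>0$. Thus $\omega_\xi\in U\cap P(B)\subseteq F$. ∎

**Proof of (1)⇒(2).** The element $b$ is totally symmetric. Summing a separating family of irreducible representations gives a faithful representation in which $b$ is complex symmetric. So $B$ has an involutive \*-anti-automorphism $\tau$ fixing $b$, and $\tau(w(b,b^*))=\tilde w(b,b^*)$.

For each irreducible $\rho$, choose a conjugation $C_\rho$ with $\rho(b)=C_\rho\rho(b)^*C_\rho$. Then
$$\rho(\tau(a))=C_\rho\rho(a)^*C_\rho,\qquad \omega_\xi\circ\tau=\omega_{C_\rho\xi}.\tag{2}$$

*Step 1: an element of rank at most one.* Let $G_0$ be the set of $\tau$-invariant pure states, and let
$$F=\{\phi\in P(B):\|\phi-\phi\circ\tau\|\le1\}.$$
This set is closed because the norm is weak\* lower semicontinuous. Every $C_\rho$ fixes a unit vector, so (2) and (P1) give $G=P(B)$. By Baire's theorem, Lemma 3 applies and gives an element $g$.

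Suppose that $\operatorname{rank}\rho(g)\ge2$ for some irreducible $\rho$. The map $\xi\mapsto\langle\xi,C_\rho\xi\rangle$ is a complex quadratic form, so it has a nontrivial zero on every two-dimensional subspace. Thus there is a unit vector $\xi\in\operatorname{ran}\rho(g)$ with $\xi\perp C_\rho\xi$. By (2) and (P2), $\|\omega_\xi-\omega_\xi\circ\tau\|=2$, contradicting $\omega_\xi\in F$.

Hence $\operatorname{rank}\rho(g)\le1$ for every irreducible $\rho$.

*Step 2: a $\tau$-invariant element of rank at most one.* Let
$$B_{\mathbb R}=\{a\in B:\tau(a)=a^*\}.$$
This is a closed real \*-subalgebra with $B=B_{\mathbb R}+iB_{\mathbb R}$, and $\rho(B_{\mathbb R})$ commutes with $C_\rho$. The element $y=g+\tau(g)\in B_{\mathbb R}$ is positive and nonzero. It has rank at most two in every irreducible representation. If its rank is always at most one, put $x=y$.

Otherwise some $\rho_0(y)$ has rank two. Its range has an orthonormal basis of $C_{\rho_0}$-fixed eigenvectors $\xi_1,\xi_2$. By Kadison transitivity, choose $k=k^*$ with $\rho_0(k)\xi_1=\xi_1$ and $\rho_0(k)\xi_2=-\xi_2$. Replacing $k$ by $(k+\tau(k))/2$, we may assume $k\in B_{\mathbb R}$.

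Put $z=yky$. Its positive and negative parts $z_\pm$ lie in $B_{\mathbb R}$, and both $\rho_0(z_\pm)$ are nonzero. By irreducibility, $v=z_+cz_-\ne0$ for some $c\in B$, and we may take $c\in B_{\mathbb R}$. For every irreducible $\rho$,
$$\operatorname{rank}\rho(z_+)+\operatorname{rank}\rho(z_-)\le2,$$
so $\operatorname{rank}\rho(v)\le1$. Put $x=v^*v$.

In either case, $x=\tau(x)$ is positive, nonzero, and of rank at most one in every irreducible representation. For $a\in B$, the operator $\rho(xax)$ is therefore a scalar multiple of $\rho(x)$. By (2), $\rho(\tau(xax))=\rho(xax)$. As $\rho$ was arbitrary, $x\tau(a)x=xax$, which proves condition (2).

Applying this to the image of an irreducible representation of $C^*(t)$ shows that every such image contains a rank-one operator. Thus $C^*(t)$ is of type I.

**Proof of (2)⇒(3).** Let $R=\sigma(t)$ act on a nonzero space. Take $x$ as in condition (2) for $B=C^*(R)$, and choose $0\ne\xi\in\operatorname{ran}x$. Writing $w$ for $w(R,R^*)$, we have $\langle w\xi,\xi\rangle=\langle\tilde w\xi,\xi\rangle$.

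Let $w'$ be obtained from $w$ by interchanging the two letters. Then
$$\langle w'\xi,v'\xi\rangle=\langle\tilde v\,w'\xi,\xi\rangle=\langle w^*v\,\xi,\xi\rangle=\langle v\xi,w\xi\rangle.$$
So $\sum c_ww\xi\mapsto\sum\overline{c_w}\,w'\xi$ extends to a conjugation $C$ on $\overline{B\xi}$ with $CR=R^*C$.

Thus every nonzero representation has a nonzero subrepresentation in which $t$ is complex symmetric. A maximal orthogonal family of such subrepresentations exhausts the space, proving (3).

The implication (3)⇒(1) is immediate. ∎

## 4. Proof of Theorem A and the Corollary

The next lemma uses the Radjavi–Rosenthal argument [RR], which was adapted to complex symmetric operators in [LZZ, Theorem 2.1].

**Lemma 4.** Every $T\in\overline{CSO}$ has arbitrarily small compact perturbations $T'\in CSO$ with $C^*(T')\supseteq\mathcal K$.

*Proof.* By Theorem D(1) and (V2), we may assume $T=CT^*C$. Write $T=X+iY$ with $X,Y$ self-adjoint. Both commute with $C$, so they act on the real Hilbert space of $C$-fixed vectors.

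The Weyl–von Neumann theorem holds on real Hilbert spaces with its usual proof; see also [WZZ]. After a small real symmetric compact perturbation, $X$ is therefore diagonal in a $C$-fixed orthonormal basis. A further small compact diagonal perturbation makes its eigenvalues distinct and one of them isolated in the spectrum. For the latter, raise an eigenvalue close to the supremum slightly above it.

A small real symmetric Hilbert–Schmidt perturbation makes every matrix entry of $Y$ nonzero. The resulting $T'$ is complex symmetric. It is irreducible, because a projection commuting with $X$ is diagonal, and a diagonal projection commuting with $Y$ is trivial. Finally, $C^*(T')$ contains a rank-one spectral projection of $X$, so it contains $\mathcal K$. ∎

**Proof of Theorem A.** Suppose $\dot T$ is totally symmetric, and let $T_1\in\mathcal X_T$. Apply Lemma 1 to $T_1$. Its restriction to $H_0$ is complex symmetric. Its restriction to $H_0^\perp$ is the image of $\dot T_1=\dot T$ under a representation, so it is complex symmetric by Theorem C. Hence $T_1\in CSO$.

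Suppose instead that $R=\rho(\dot T)$ is irreducible and not complex symmetric. Let
$$\mathcal G=\{X\in\mathcal X_T:C^*(X)\supseteq\mathcal K\}.$$
By Lemma 4, $\mathcal G$ is dense in $\mathcal X_T$. By Lemma 1, $\mathcal G\subseteq CSO$.

Each $X\in\mathcal G$ is irreducible and complex symmetric, so it has no summand equivalent to $R^{\mathsf t}$. By Lemma 2, $X\oplus R$ is not complex symmetric. But $X\oplus R\cong_a X$ by (V1). By (V2), unitary copies of $X\oplus R$ lie in $\mathcal X_T$ arbitrarily close to $X$. Thus $\mathcal X_T\setminus CSO$ is dense in $\mathcal X_T$.

Finally, let $(K_j)$ be dense in $\mathcal K$. Then
$$\mathcal G=\bigcap_{j,m}\ \bigcup_q\ \{X\in\mathcal X_T:\|q(X,X^*)-K_j\|<1/m\},$$
where $q$ ranges over noncommutative polynomials. So $\mathcal G$ is a dense $G_\delta$, and $\mathcal X_T\setminus CSO$ is meager. ∎

**Proof of the Corollary.** Every operator annihilated by a nonzero polynomial of degree at most two is complex symmetric [GW]. In particular, so is every matrix of size at most two. The positive assertions in (1) and (2) now follow from Theorem A. For the Toeplitz example, $C^*(\dot T)$ embeds in $M_2(C(\mathbb T))$, so its irreducible representations have dimension at most two.

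In (3), the Calkin image generates a copy of $C^*(R)$. Since $R$ is irreducible and essentially normal, every irreducible representation of $C^*(R)$ is either equivalent to the identity representation or one-dimensional. Theorem A again applies.

For sharpness, define $N$ on $\mathbb C^3$ by $Ne_1=e_2$, $Ne_2=2e_3$, $Ne_3=0$. A conjugation for $N$ would map $\ker N^*=\mathbb Ce_1$ onto $\ker N=\mathbb Ce_3$. This would give $1=\|Ne_1\|=\|N^*e_3\|=2$. So $N$ is not complex symmetric.

Let $\deg p\ge3$, and choose a factor $\prod_{j=1}^3(z-\lambda_j)$ of $p$. The complex symmetric operators on $\mathbb C^3$ form a closed set, because the set of conjugations is compact. Hence
$$R=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)+LN$$
is not complex symmetric for large $L$. Also $p(R)=p(R^{\mathsf t})=0$.

The operator $T=(R\oplus R^{\mathsf t})\otimes I_H$ is complex symmetric, and $C^*(\dot T)\cong C^*(R\oplus R^{\mathsf t})$. The irreducible representations of this algebra have dimension at most three. Since $R$ is a representation image of $\dot T$, Theorem C shows that $\dot T$ is not totally symmetric. Theorem A gives a compact perturbation $T'\in\overline{CSO}\setminus CSO$ of $T$, and $p(T')$ is compact. This proves both sharpness assertions. ∎

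## 5. Proof of Theorem B

Use $A,J,H_0,\tau$ from Lemma 1. The ideal $J$ is the closed span of the finite-rank minimal projections of $A$, so $J\subseteq S$. Since $\tau$ permutes the minimal projections, $\tau(S)=S$.

### Sufficiency

If $T'\cong_a T$, then $T'\in\overline{CSO}$ and $T\mapsto T'$ extends to an isomorphism of the generated C\*-algebras. The hypothesis therefore passes to $T'$, and it suffices to show that $T\in CSO$.

For a minimal projection $p$, write $pap=\phi_p(a)p$. Then $\phi_p$ is a pure state; let $\rho_p$ be its GNS representation. Each unit vector in $pH$ generates a copy of $\rho_p$. Orthogonal vectors in $pH$ generate orthogonal copies.

Let $H_1$ be the closed span of the spaces $ApH$, with $p$ minimal of infinite rank. For such $p$ and $j\in J$, the operator $pj^*jp$ is a compact multiple of $p$, so $jp=0$. Thus $H_1\perp H_0$, and
$$H=H_0\oplus H_1\oplus(SH)^\perp.$$
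The restrictions of $T$ to the first and third summands are complex symmetric, by Lemma 1 and Theorem C respectively.

The representation on $H_1$ is a direct sum of irreducible representations. The classes that occur are exactly the $\rho_p$ with $p$ minimal of infinite rank, and each has countably infinite multiplicity.

Now $\phi_{\tau(p)}=\phi_p\circ\tau$, so $\rho_p^{\mathsf t}\cong\rho_{\tau(p)}$ by (1). Also $\tau(p)$ has infinite rank, because $\tau(J)=J$. Transposition therefore permutes these classes. For $T_1=T|_{H_1}$ we obtain
$$T_1\cong T_1\oplus T_1\cong T_1\oplus T_1^{\mathsf t}.$$
Hence $T_1$, and so $T$, is complex symmetric.

### Necessity

Suppose $\rho$ is irreducible, $\rho(S)=0$, and $R=\rho(T)$ is not complex symmetric. Then $\rho^{\mathsf t}(S)=0$ as well.

*Step 1: the set $G$ of vector states of $\rho^{\mathsf t}$ is meager in $P(A)$.* Suppose not. Fix $\psi\in G$ and apply Lemma 3 with $G_0=\{\psi\}$ and $F=\{\phi\in P(A):\|\phi-\psi\|\le1/2\}$.

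By (P2), the resulting $g$ vanishes in every irreducible representation inequivalent to $\rho^{\mathsf t}$, and has rank one in $\rho^{\mathsf t}$. Checking in all irreducible representations shows that $g/\|g\|$ is a minimal projection. This contradicts $\rho^{\mathsf t}(S)=0$.

By Baire's theorem, we can now choose a sequence in $P(A)\setminus G$ that is dense in $P(A)$. Its GNS representations $\pi_n$ separate the points of $A$, and none is equivalent to $\rho^{\mathsf t}$. Let $\sigma$ be the direct sum of those $\pi_n$ that annihilate $J$, each repeated infinitely often. Define
$$\pi(a)=a|_{H_0}\oplus\sigma(a)\oplus\rho(a),\qquad T'=\pi(T).$$

*Step 2: $\pi(a)$ is compact if and only if $a\in J$.* One direction is clear. Suppose $\pi(a)$ is compact, and let $P_0$ be the projection onto $H_0$. Then $\sigma(a)=0$ and $aP_0$ is compact.

A positive contractive approximate unit $(e_m)$ of $J$ converges strongly to $P_0$. So $ae_m=aP_0e_m\to aP_0$ in norm, and $aP_0\in J$. Put $c=a-aP_0\in A$. Then $cJ=0$.

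If $\pi_n(J)\ne0$, then $\pi_n(J)$ acts nondegenerately, so $\pi_n(c)=0$. If $\pi_n(J)=0$, then $\pi_n(c)=\pi_n(a)=0$. Hence $c=0$ and $a\in J$.

*Step 3: conclusion.* By Step 2, $T'$ acts on an infinite-dimensional space, and $\pi$ induces an isomorphism $A/J\cong C^*(\dot T')$. Applying (V1) twice gives
$$T\cong_a T\oplus\sigma(T)\oplus R\cong T'\oplus T|_{H_0^\perp}\cong_a T'.$$

The representation $a\mapsto a|_{H_0}\oplus\sigma(a)$ contains no copy of $\rho^{\mathsf t}$. Indeed, such a copy would be annihilated by $J$, and hence orthogonal to $H_0$. It would then lie in $\sigma$, which is a direct sum of irreducible representations inequivalent to $\rho^{\mathsf t}$.

By Lemma 2, $T'$ is not complex symmetric. ∎

## 6. Proof of Theorem D(2)

On $E=\mathbb C^4$, put $D=\operatorname{diag}(1,2,3,4)$ and
$$Y=\frac{i}{\sqrt3}\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix},\qquad Z=LD+iY\quad(L>0).$$
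The matrix $Y$ is a self-adjoint unitary. For the conjugation $C(\xi,\eta)=(\bar\eta,\bar\xi)$ on $E\oplus E$,
$$(Z\oplus LD)-C(Z\oplus LD)^*C=iY\oplus(-iY^{\mathsf t}).$$
Therefore
$$\delta(Z\oplus LD)\le1.\tag{3}$$

*Step 1: $\delta(Z)>1$ for large $L$.* For any conjugation $C$ on $E$, the real and imaginary parts of $Z-CZ^*C$ are $L(D-CDC)$ and $Y-CYC$. If the assertion failed, compactness would give a conjugation with $CDC=D$ and $\|Y-CYC\|\le1$.

The first condition forces $Ce_j=\zeta_je_j$ with $|\zeta_j|=1$. But then
$$\|Y-CYC\|_{HS}^2=\frac13\sum_{j\ne k}|1+\zeta_j\bar\zeta_k|^2=\frac{16+2\left|\sum_j\zeta_j\right|^2}{3}>4,$$
which is impossible for a $4\times4$ contraction. Fix $L$ with $\delta(Z)>1$.

*Step 2: there is $\beta\ge4L$ with $\delta(Z\oplus\beta I_k)>1$ for $k=1,\dots,4$.* Otherwise, for some fixed $k$, there are $\beta_n\to\infty$ and conjugations $C_n\to C$ with
$$\|Z_0-C_nZ_0^*C_n+\beta_n(P-P_n)\|\le1.\tag{4}$$
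Here $Z_0=Z\oplus0$, $P=0\oplus I_k$ and $P_n=C_nPC_n$.

It follows that $\|P-P_n\|=O(\beta_n^{-1})$, so $C$ preserves $E$. With $Q=I-P$,
$$\|Q(P-P_n)Q\|=\|QP_n\|^2=\|Q(P_n-P)\|^2=O(\beta_n^{-2}).$$
Compressing (4) to $E$ and passing to the limit gives $\delta(Z)\le1$, a contradiction.

*Step 3: the operator.* Let $\mathcal M$ be the set of Hermitian matrices $X$ of sizes $1$ through $4$ with
$$0\le X\le\beta I,\qquad\delta(Z\oplus X)\le1.$$
This set is compact, and it contains $LD$ by (3). Choose $X_0\in\mathcal M$ whose least eigenvalue $s$ is as large as possible. By Step 2, $s<\beta$.

Let $X_\infty$ be the diagonal operator whose entries are the eigenvalues of $X_0$ greater than $s$, with multiplicity, followed by $s+(\beta-s)2^{-n}$ for $n\ge1$. Put $T=Z\oplus X_\infty$. Then $T-sI$ is of trace class.

Let $m$ be the multiplicity of $s$ in $X_0$. Replace $m$ entries far down the diagonal of $X_\infty$ by $s$. This produces operators arbitrarily close to $T$ that are unitarily equivalent to $Z\oplus X_0\oplus X'$ with $X'$ real diagonal. Hence $\delta(T)\le1$.

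Suppose that $\|T-CT^*C\|\le1$ for some conjugation $C$. The space $F=E+CE$ is $C$-invariant, so its orthogonal projection commutes with $C$. Compressing to $F$ gives $\delta(Z\oplus X)\le1$, where $X$ is the compression of $X_\infty$ to $F\ominus E$.

The space $F\ominus E$ has dimension at most four, and it is nonzero by Step 1. Thus $X\in\mathcal M$. However, $\langle X_\infty\xi,\xi\rangle>s$ for every unit vector $\xi$. So the least eigenvalue of $X$ exceeds $s$, contradicting the choice of $X_0$.

Therefore $\delta(T)=1$ and the infimum is not attained. Subtracting a scalar does not change $T-CT^*C$. Hence the trace-class operator $T-sI$ is at distance exactly $1/2$ from $CSO$ and has no nearest point in $CSO$. ∎
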